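\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\sc Exact Colour Dependence of the Forward-Backward Asymmetry\\
for $B_c$ Meson Production in Gluon-Photon Interaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The forward-backward asymmetry in $\gamma g\to B_c^{(*)}b\bar c$ is calculated
analytically in the leading order of QCD, and its nonabelian part is separated in a
gauge-invariant way. At the upper edge of the meson spectrum and at threshold the
asymmetry is purely nonabelian. We obtain the edge yield along the beams in closed
form and prove that the photon direction is preferred for all energies, masses and
charges. For high energies we give the amplitude at arbitrary $z$ and $p_T$. At
$z\to1$ the nonabelian coupling reduces the yield in the gluon hemisphere by exactly
$(N^2-1)^2=64$ and leaves the photon hemisphere unchanged. For $m_c/m_b\to0$ the
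asymmetry is again nonabelian, but its sign is reversed.
\end{abstract}

\section{Introduction}
At moderate transverse momenta the production of the $(\bar bc)$ system by two gauge
bosons is not described by quark fragmentation, and the complete set of diagrams is
needed \cite{gg}. Berezhnoy, Kiselev and Likhoded \cite{bkl} integrated the 24
diagrams of
\begin{equation}
\gamma+g\to B_c^{(*)}+b+\bar c \label{proc}
\end{equation}
numerically. They found fewer mesons in the gluon hemisphere than in the photon one,
especially at large $z=2E_{B_c}/\sqrt s$ and low $p_T$. They named two causes: the
larger charge of the $c$ quark, and a destructive interference with the diagrams
containing a three-gluon vertex. The two causes were not separated quantitatively, and
the study of the interference was postponed. Individual diagrams depend on the gauge,
so it is not evident what the nonabelian part of the effect is.

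Later calculations of (\ref{proc}) added initial heavy quarks, resolved photons and
new colliders \cite{bi,zhan,cai}, and colour flows were separated in gluon fusion
\cite{flow}. These cross-sections are also obtained by numerical integration.
Analytic results exist for related two-body processes, namely
$\gamma\gamma\to B_c\bar B_c$ \cite{bar,cyq} and heavy-quark recombination
\cite{bjm}. We know of no formula for the asymmetry in (\ref{proc}), nor of a proof
of its sign.

In this paper we derive both. The nonabelian coupling enters the amplitude through
one number,
\begin{equation}
\kappa=1-\frac{C_A}{2C_F}=-\frac1{N^2-1}=-\frac18, \label{kappa}
\end{equation}
which would equal 1 for commuting colour charges. We find the exact dependence on
$\kappa$ in four regimes: at the edge of the spectrum for any energy,
eqs.~(\ref{odd}), (\ref{Phi}) and (\ref{64}); near threshold, eq.~(\ref{thr}); at high
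energy, eqs.~(\ref{regge}) and (\ref{ratio}); and for a small mass ratio,
eq.~(\ref{soft}).

\section{Calculation technique}
We use the approximation of \cite{bkl}: tree diagrams and a colour-singlet $S$-wave
pair with zero relative momentum. Index 1 refers to charm and index 2 to beauty, with
$M=m_1+m_2$ and $r_i=m_i/M$. The constituents carry the momenta $r_iP$. Since $B_c^*$
decays into $B_c$, we add the two yields, which amounts to summing over the
constituent spins. For numbers we take $m_c=1.5$ GeV and $m_b=4.8$ GeV. All quoted
numbers follow by substitution into closed formulae.

On each quark line we call the leg that enters the meson {\em inner}, and the other
leg {\em outer}. The singlet projection joins the two lines into one string of colour
matrices. If the initial gluon is absorbed between the inner leg and the vertex of the
exchanged gluon, the string is $T^eT^aT^e=\kappa C_FT^a$. If it is absorbed on the
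outer side, the string is $C_FT^a$. A three-gluon vertex gives $\pm(1-\kappa)C_FT^a$.

We charge-conjugate line 2, so that both inner legs are particles. With $C_FT^a$
removed, the vertices of the initial bosons have the weights
\begin{equation}
\begin{array}{c|cccc}
 &1,\ \rm in&1,\ \rm out&2,\ \rm in&2,\ \rm out\\ \hline
\gamma&e_1&e_1&e_2&e_2\\
g&\kappa&1&-\kappa&-1
\end{array}
\qquad e_1=Q_c=\tfrac23,\quad e_2=-Q_b=\tfrac13 . \label{weights}
\end{equation}
Let $X$ be the sum of diagrams with these weights, with the propagators
$(\not\!p+m)/(p^2-m^2)$ and $g^{\mu\nu}/l^2$. Suppose the current $J$ of line 1 emits
a gluon $l'$ and the current $J'$ of line 2 absorbs $l=l'+k_g$. The three-gluon
diagram is then
\begin{equation}
\frac{1-\kappa}{l^2l'^2}\Big[(J\!\cdot\!J')\,(l+l')\!\cdot\!\varepsilon_g
-(J'\!\cdot\!\varepsilon_g)\,(l+k_g)\!\cdot\!J
+(J\!\cdot\!\varepsilon_g)\,(k_g-l')\!\cdot\!J'\Big]. \label{3g}
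\end{equation}
Its sign is fixed by the Ward identity: for $\varepsilon_g\to k_g$ it cancels the sum
$(1-\kappa)J\!\cdot\!J'\,(1/l^2-1/l'^2)$ of the other diagrams. Thus
\begin{equation}
X=X_{\rm out}+\kappa X_{\rm in}, \label{split}
\end{equation}
and each term is gauge invariant, because $\kappa$ is arbitrary.

In spin space $X$ is a sum of tensor products of $2\times2$ matrices, line 1 $\otimes$
line 2. With $\|X\|^2={\rm tr}\,X^\dagger X$, the averaged squared amplitude is
\begin{equation}
\overline{|{\cal M}|^2}=(4\pi)^4\alpha\alpha_s^3\,\frac{C_F^2}{2N}\,
\frac{|\Psi(0)|^2}{2r_1r_2M}\;\frac14\sum_{\rm pol}\|X\|^2 . \label{norm}
\end{equation}

We evaluate $X$ with two-component light-cone spinors \cite{ks}. Let $p^\pm=p^0\pm p^z$,
and include the mass in the vector ${\bf p}=(p_x,p_y,m)$. Write
$\hat a=\boldsymbol\sigma\cdot{\bf a}$, and let $E_{ab}$ be the $2\times2$ block matrix
units. The indices $i,j$ on vectors and Pauli matrices take the values $1,2$. For
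$\Gamma^\mu=\gamma^0\gamma^\mu$ we choose
\begin{gather}
\Gamma^+=2E_{11},\qquad\Gamma^-=2E_{22},\qquad\Gamma^j=\sigma_j(E_{12}+E_{21}),\nonumber\\
(\not\!p+m)\gamma^0=\begin{pmatrix}p^+&\hat p\\ \hat p&p^-\end{pmatrix}. \label{rep}
\end{gather}
Take a boson $k$ moving along $+z$, with transverse polarization $\varepsilon$. By
the Dirac equation, its absorption next to a particle $u^\dagger(p)$ or an
antiparticle $v(p')$ inserts, respectively,
\begin{equation}
L=\frac{2{\bf p}\cdot\boldsymbol\varepsilon-k^+\hat\varepsilon E_{21}}{2p\cdot k},\qquad
R=\frac{-2{\bf p}'\cdot\boldsymbol\varepsilon+k^+\hat\varepsilon E_{12}}{2p'\cdot k}.
\label{LR}
\end{equation}
For a boson along $-z$ one replaces $k^+\to k^-$ and $E_{12}\leftrightarrow E_{21}$.

\section{Results of calculations}

{\em The edge of the spectrum.}
The meson energy is maximal when $\bar c$ and $b$ move together, with the momenta
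$r_1P'$ and $r_2P'$. We use the c.m.s.\ and the units $\sqrt s/2=1$. The meson has the
velocity $\beta=\sqrt{1-4M^2/s}$, and $\theta$ is its angle to the gluon direction.
The phase-space factor near the edge does not depend on $\theta$, so the angular
distribution is $F(\theta)=\sum_{\rm pol}\|X\|^2$.

Reverse both quark lines. This exchanges $P\leftrightarrow P'$ and inner with outer
legs, and it gives a factor $-1$ for each quark vertex. The three-gluon diagrams have
three such vertices and the others have four. The three-gluon diagrams also enter
$X_{\rm out}$ and $X_{\rm in}$ with opposite signs. Hence the reversal turns
$X_{\rm in}(P,P')$ into $X_{\rm out}(P',P)$, up to a unitary change of the spin basis.
It follows that
\begin{equation}
F(\pi-\theta)-F(\theta)=(1-\kappa^2)\sum_{\rm pol}
\big(\|X_{\rm in}(\theta)\|^2-\|X_{\rm out}(\theta)\|^2\big). \label{odd}
\end{equation}
So the edge asymmetry is purely nonabelian at every energy and angle. Unequal charges
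and masses by themselves produce none.

We now compute $X$ on the beam axis. Let $\beta>0$ mean the gluon direction and
$\beta<0$ the photon direction. Put
\[
\mu=\sqrt{1-\beta^2},\quad t=\frac{1+\beta}{\mu},\quad
A=\hat\varepsilon_\gamma,\quad G=\hat\varepsilon_g,\quad
\omega=\boldsymbol\varepsilon_\gamma\cdot\boldsymbol\varepsilon_g .
\]
The spinors of a line with mass fraction $r$ are
$u=\sqrt r\,(\sqrt{1+\beta},\sqrt{1-\beta}\,\sigma_3)^T$ and
$v=\sqrt r\,(-\sqrt{1-\beta}\,\sigma_3,\sqrt{1+\beta})^T$. For any block matrix $O$,
\begin{equation}
u^\dagger Ov=r\big[\mu(\sigma_3O_{22}-O_{11}\sigma_3)+(1+\beta)O_{12}
-(1-\beta)\sigma_3O_{21}\sigma_3\big]. \label{me}
\end{equation}
Equations (\ref{LR}) and (\ref{me}) give the current of a line with no boson, with
the photon, and with the gluon of weights $(\kappa,1)$:
\begin{gather}
j^0=0,\qquad j^i=2r\sigma_i,\qquad j^z=-2r\mu\sigma_3,\nonumber\\
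J_\gamma^\pm=0,\qquad J_\gamma^i=\sigma_3\big(t^{-1}A\sigma_i-t\,\sigma_iA\big),\qquad
J_g^i=\sigma_3\big(t^{-1}\sigma_iG-\kappa t\,G\sigma_i\big).
\end{gather}
The components $J_g^\pm$ will not be needed.

Six diagrams have both bosons on line 1. Their sum is the current
\begin{align}
H^i&=-\frac1{r_1}\Big[\frac\kappa{1-\beta}+\frac1{1+\beta}\Big]G\sigma_iA
-(1+\kappa)\,\omega\,\sigma_i,\nonumber\\
H^z&=\frac{1+\kappa}{2r_2}\,\sigma_3\big(t\,GA+t^{-1}AG-2r_1\mu\omega\big).
\end{align}
The first term of $H^i$ comes from $\kappa L_g\Gamma^iR_\gamma+L_\gamma\Gamma^iR_g$,
where we used $G\sigma_iA=A\sigma_iG$. When both bosons are on the inner leg, they
insert
\[
\frac\kappa{r_1}\Big[\frac{GA\,E_{22}}{1-\beta}+\frac{AG\,E_{11}}{1+\beta}\Big].
\]
The next propagator has the denominator $4r_2$. Its numerator turns $\Gamma^iv$ into
$-2r_2\Gamma^iv$, and $\Gamma^zv$ into $(2r_1\beta-2r_2\Gamma^z)v$. This gives the
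remaining terms proportional to $\kappa$. The outer leg gives the same terms without
$\kappa$.

With the photon on line 1, the gluon virtualities are $l^2=4r_2^2$ and
$l'^2=-4r_1r_2$. These twelve diagrams sum to $e_1X_1$, where
\begin{equation}
-r_1r_2X_1=\frac{r_1}{4r_2}\big(H^i\otimes j^i+H^z\otimes j^z\big)
+\frac14J_\gamma^i\otimes J_g^i
+\frac{1-\kappa}{8r_2^2}\,J_\gamma^i\varepsilon_g^i\otimes j^z . \label{X1}
\end{equation}
The other twelve give $-e_2X_2$. Here $X_2$ follows from $X_1$ by exchanging
$r_1\leftrightarrow r_2$ and the two tensor factors.

Define
\[
\kappa_\pm=\frac{1\pm\kappa}2,\quad \eta=\kappa_--\kappa_+\beta,\quad
\Lambda=1+\beta\sigma_3,\quad \sigma_\pm=\frac{\sigma_1\pm i\sigma_2}2 .
\]
For $J_z=2$ we have $G=A=\sqrt2\sigma_+$, and only the first term of $H^i$ survives.
For $J_z=0$ we have $G=\sqrt2\sigma_+$ and $A=\sqrt2\sigma_-$. The four terms of
(\ref{X1}) are then
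\begin{gather*}
-\kappa_+r_1\,\sigma_i\otimes\sigma_i,\qquad
-\kappa_+r_1\Big(\frac\beta{r_2}\Lambda+\mu^2\sigma_3\Big)\otimes\sigma_3,\\
\frac{\kappa_+-\kappa_-\beta}{\mu^2}\,\Lambda\otimes\Lambda-\kappa_-\Lambda\otimes\sigma_3,
\qquad \frac{\kappa_-}{r_2}\,\Lambda\otimes\sigma_3 .
\end{gather*}
The charges and masses enter the total through
\begin{gather*}
\delta=e_1-e_2,\qquad d=e_1r_1-e_2r_2,\qquad h=\delta\,\frac{\kappa_+-\kappa_-\beta}{\mu^2},\\
f_1=\frac{e_1r_1}{r_2},\qquad f_2=\frac{e_2r_2}{r_1},\qquad f=f_1-f_2 .
\end{gather*}
All 24 diagrams reduce to
\begin{align}
-r_1r_2X^{(2)}&=-4h\,\sigma_+\otimes\sigma_+,\nonumber\\
-r_1r_2X^{(0)}&=h\,\Lambda\otimes\Lambda
+\eta\,(f_1\Lambda\otimes\sigma_3-f_2\,\sigma_3\otimes\Lambda)\nonumber\\
&\quad-\kappa_+d\,(\sigma_i\otimes\sigma_i+\mu^2\sigma_3\otimes\sigma_3). \label{amp}
\end{align}
The opposite helicities have the same norms. Therefore $F=8\Phi/(r_1r_2)^2$, with
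\begin{align}
\Phi(\beta)={}&5h^2+2\kappa_+^2d^2+(\beta h+f_1\eta)^2+(\beta h-f_2\eta)^2\nonumber\\
&+(\beta^2h+\beta f\eta-\kappa_+d\mu^2)^2 . \label{Phi}
\end{align}

As a check, replace the gluon by a second photon and project both pairs on spin zero.
The four terms above then give
$\sum_ie_i^2[3r_i+r_i^2\beta^2/(1-r_i)]-2e_1e_2$. Up to normalization, this is the
$\gamma\gamma\to B_c\bar B_c$ amplitude of \cite{cyq}, eqs.~(22)--(24), at zero angle.

The interference described in \cite{bkl} appears here as an exact zero. The $J_z=\pm2$
amplitudes vanish in the gluon direction at
$\beta=\kappa_+/\kappa_-=1-2/N^2=7/9$, that is, at $\sqrt s=20.0$ GeV. This velocity
does not depend on the charges or the masses.

To find the sign of the asymmetry, put $\nu=\beta^2/\mu^2$ and
$\varrho=r_1r_2\le\frac14$, and note that $d=\varrho(\delta+f)$. The odd part of
(\ref{Phi}) is its term in $\kappa_+\kappa_-$:
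\begin{align}
&\Phi(-\beta)-\Phi(\beta)=(1-\kappa^2)\,\beta\,{\cal D}(\beta),\label{D}\\
&{\cal D}=(5+12\nu+8\nu^2-\varrho\beta^2)\,\delta^2-C\,\delta f
+(\beta^2+\varrho\mu^2)f^2+f_1^2+f_2^2,\nonumber
\end{align}
where $C=1+4\nu-(1-\varrho)\beta^2-\varrho\mu^2$. We have $0<C\le1+4\nu$,
$\beta^2\le\nu$ and $f_1^2+f_2^2\ge f^2/2$. Hence
\[
{\cal D}\ge(5+11\nu+8\nu^2)\,\delta^2-(1+4\nu)|\delta f|+\tfrac12f^2 .
\]
This form is positive definite, because $(1+4\nu)^2<2(5+11\nu+8\nu^2)$. If
$\delta=f=0$, then ${\cal D}=f_1^2+f_2^2$. So ${\cal D}>0$ unless both charges vanish.
{\em At the edge, the photon direction is preferred to the gluon direction for all
energies, masses and charges.} For $B_c+B_c^*$, eq.~(\ref{Phi}) gives
\begin{center}
\begin{tabular}{c|cccccc}
$\sqrt s$, GeV&15&20&30&50&100&$\infty$\\ \hline
$\Phi(-\beta)/\Phi(\beta)$&13.8&79.8&119&82.2&68.1&64
\end{tabular}
\end{center}

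The limit 64 also holds for the whole hemispheres. For $\cos\theta>0$ put
$\zeta=1-\beta\cos\theta$. The spinors $u^\dagger L$ and $Rv$ are of order
$(p\cdot k)^{-1/2}$, and all other denominators are constants. The only small products
are $k_g\cdot P=k_\gamma\cdot P'=\zeta$. A diagram contains both only if the gluon is
on an inner leg. Thus $X_{\rm out}=O(\zeta^{-1/2})$ and $X_{\rm in}=O(\zeta^{-1})$.

At fixed $p_T/M$, $\|\zeta X_{\rm in}\|$ has a continuous high-energy limit. For
$\delta\ne0$ this limit is nonzero at $p_T=0$, by (\ref{amp}). After integration over
$\cos\theta>0$, $\|X_{\rm in}\|^2$ therefore grows as $s/M^2$. The interference grows
at most as $\sqrt s/M$, and $\|X_{\rm out}\|^2$ at most logarithmically. In the photon
hemisphere the two amplitudes exchange their roles. The edge yields thus satisfy
\begin{equation}
\frac{\sigma_g}{\sigma_\gamma}=\kappa^2+O\Big(\frac M{\sqrt s}\Big),\qquad
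{\cal A}\equiv\frac{\sigma_\gamma-\sigma_g}{\sigma_\gamma+\sigma_g}\to\frac{63}{65},
\label{64}
\end{equation}
where the subscript names the hemisphere.

\medskip
{\em The threshold.}
Let $Q=\sqrt s-2M\ll m_c$. No propagator vanishes at threshold, so the unpolarized
squared amplitude is analytic in the meson velocity $\boldsymbol\beta$ and in the
relative momentum of $b$ and $\bar c$. By axial symmetry, its linear terms contain only
the components along the beam. The term with the relative momentum vanishes on
integration. The other one is fixed by (\ref{Phi}), which gives the distribution
$\Phi(0)+\Phi'(0)\beta\cos\theta$ with $\Phi'(0)=-\frac12(1-\kappa^2){\cal D}(0)$.

The three-body phase space is $\sqrt{r_1r_2}\,Q^2/(128\sqrt2\,\pi^2)$. The velocity is
distributed as $\beta^2\sqrt{Q-M\beta^2}\,d\beta$, so
$\langle\beta\rangle=\frac{32}{15\pi}\sqrt{Q/M}$. The cross-section and the asymmetry,
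both integrated over the whole phase space, are
\begin{equation}
\sigma=\frac{\pi^2\alpha\alpha_s^3C_F^2|\Psi(0)|^2\,\Phi(0)}
{8\sqrt2\,N(r_1r_2)^{5/2}M^7}\,Q^2,\qquad
{\cal A}=\frac{8(1-\kappa^2)}{15\pi}\,\frac{{\cal D}(0)}{\Phi(0)}\sqrt{\frac QM},
\label{thr}
\end{equation}
with relative corrections of order $Q$. The leading term of ${\cal A}$ is purely
nonabelian and positive. For $B_c+B_c^*$ we have $\Phi(0)=0.485$ and
${\cal D}(0)=2.105$, so ${\cal A}=0.72\sqrt{Q/M}$.

\medskip
{\em High energies.}
Now let $s\to\infty$ at fixed $z$ and $p_T$. The boson $k$ in whose hemisphere the
meson moves is called forward. We take $k^+=1$, so that the other boson has $k'^-=s$.
The leading contribution comes from quark exchange in the $t$ channel \cite{fs}: one
outer leg goes backward and the other goes forward. The two choices do not interfere.
We write the formulae for the backward leg on line 1.

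Use the gauge $A^+=0$. Its vertices contain no minus components of momenta, and the
backward spinor is $\sqrt s\,(0,1)^T+O(s^{-1/2})$. A quark propagator carrying a minus
momentum of order $s$ equals $E_{22}/p^++O(1/s)$. Such a gluon propagator couples only
through $E_{11}$, up to $O(1/s)$. Both leading terms vanish next to the first vertex on
the backward leg. Hence all diagrams are $O(s^{-1/2})$, except the five in which that
vertex absorbs $k'$. In these five, $k'$ is on the outer side and has the weight $w=1$
for a gluon or $w=e_1$ for a photon.

Let the forward outer leg have the plus momentum $y=1-z$ and the transverse momentum
${\bf p}_T'$. Define
\begin{gather*}
\xi=r_1z,\quad x=r_2z,\quad\lambda=x+y,\quad
{\bf v}=\frac{({\bf p}_T,M)}z,\quad{\bf u}=\frac{({\bf p}_T',-m_2)}y,\\
{\bf l}=x{\bf v}+y{\bf u},\qquad{\bf q}=z{\bf v}+y{\bf u}=({\bf p}_T+{\bf p}_T',m_1).
\end{gather*}
The forward spinors are $\sqrt\xi(1,\hat v)^T$, $\sqrt x(1,\hat v)^T$ and
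$\sqrt y(1,\hat u)^T$. By (\ref{rep}), the exchanged quark supplies the spinor
$(0,1)^T\sqrt s\,\hat q\hat\varepsilon'/{\bf q}^2$, which is $\sqrt{s/{\bf q}^2}$ times
a unitary matrix. The gluon virtualities are
\[
D=xy({\bf u}-{\bf v})^2,\qquad D'=D-x{\bf v}^2-y{\bf u}^2=-r_1y{\bf u}^2-r_2{\bf q}^2,
\]
and the denominator of the $s$-channel quark is $D/r_2$.

A gluon exchange equals
$-\sum_i(J\cdot\varepsilon_i)(J'\cdot\varepsilon_i)/l^2-J^+J'^+/(l^+)^2$, with
$\not\!\varepsilon_i\to2(l_i/l^+)E_{11}-\Gamma^i$. The vertices we need are
\begin{gather*}
J_i=\frac{2l_i}\lambda-\sigma_i\hat u-\hat v\sigma_i,\qquad
J_i'=-\frac{2l_i}\xi-\sigma_i\hat u-\hat v\sigma_i,\qquad
K_i=\frac{2l_i}\lambda-\sigma_i\hat q-\hat v\sigma_i,\\
V_{ij}=2({\bf l}\cdot\boldsymbol\varepsilon)\delta_{ij}-\frac{2l_i\varepsilon_j}\xi
-\frac{2\varepsilon_il_j}\lambda,\qquad
\chi(x)=2x\,{\bf v}\cdot\boldsymbol\varepsilon-\hat v\hat\varepsilon .
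\end{gather*}
Here $V_{ij}$ comes from (\ref{3g}) and $\chi$ from (\ref{LR}). We label the diagrams
by the place where $k$ is absorbed, and omit the spinor normalizations:
\begin{align}
B_1^{\rm out}&=\frac{r_2}D\Big[\frac{K_i\hat\varepsilon\otimes J_i}D
+\frac{4\,\hat\varepsilon\otimes1}{\lambda^2}\Big],\qquad
B_1^{\rm in}=\frac{\chi(\xi)\sigma_i\otimes J_i}{\xi{\bf v}^2D},\nonumber\\
B_2^{\rm out}&=-\frac{\sigma_i\otimes\big[(2l_i/\xi+\hat v\sigma_i)\hat\varepsilon\hat u
+2y({\bf u}\cdot\boldsymbol\varepsilon)J_i'\big]}{y{\bf u}^2D'},\nonumber\\
B_2^{\rm in}&=\frac{\sigma_i\otimes\big[\chi(x)J_i'-\hat v\hat\varepsilon\hat v\sigma_i\big]}
{x{\bf v}^2D'},\nonumber\\
B_{3g}&=\frac{\sigma_i}{D'}\otimes\Big[\frac{2(1+\xi)\varepsilon_i}{\lambda^2}
-\frac{V_{ij}J_j}D\Big]. \label{five}
\end{align}
The amplitudes in the photon and gluon hemispheres are
\begin{align*}
B_\gamma&=e_1(B_1^{\rm in}+B_1^{\rm out})+e_2(B_2^{\rm in}+B_2^{\rm out}),\\
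B_g&=B_1^{\rm out}-B_2^{\rm out}+\kappa(B_1^{\rm in}-B_2^{\rm in})+(1-\kappa)B_{3g}.
\end{align*}
The phase space is $dz\,d^2p_T\,d^2p_T'/(128\pi^5zys)$, so (\ref{norm}) gives
\begin{equation}
\frac{d\sigma}{dz\,d^2p_T}=\frac{\alpha\alpha_s^3C_F^2|\Psi(0)|^2z}{8\pi NMs}
\Big[w^2\!\int\frac{d^2p_T'}{{\bf q}^2}\sum_\varepsilon\|B\|^2+(1\leftrightarrow2)\Big].
\label{regge}
\end{equation}
The integral converges, since $B=O(1/p_T')$. The photon hemisphere does not depend on
$\kappa$ at all.

The five expressions obey the identity
\begin{multline*}
\frac D{r_2}B_1^{\rm out}+\xi{\bf v}^2B_1^{\rm in}+x{\bf v}^2B_2^{\rm in}
-y{\bf u}^2B_2^{\rm out}+(D-D')B_{3g}\\
=\Big(\sigma_j\hat\varepsilon-\frac{2\varepsilon_j}\xi\Big)\hat q\otimes\frac{J_j}D ,
\end{multline*}
as one finds by collecting the terms in $1/D$ and $1/D'$. On the pole ${\bf q}^2=0$ the
right side annihilates the source $\hat q$. This is the radiation zero required for
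charges proportional to $p\cdot k$ \cite{bb}, and it checks all the relative signs in
(\ref{five}).

Consider now $z\to1$, more precisely $M_T^2/s\ll y\ll m_c^2/M_T^2$ with
$M_T^2=M^2+p_T^2$. Then $|{\bf u}|$, $D$, $D'$, $J_i$ and $J_i'$ grow as $1/y$, while
$K_i$ and $V_{ij}$ stay finite. So $B_{1,2}^{\rm out}$ and $B_{3g}$ are $O(y)$, and only
the inner diagrams survive. The bound $B=O(1/p_T')$ is uniform in $y$, so the limit can
be taken under the integral. With the inner weights $a_1,a_2$ of (\ref{weights}),
\[
B\to-\frac{\big[a_1\chi(r_1)\otimes1-a_2\,1\otimes\chi(r_2)\big]\,
(\sigma_i\otimes\sigma_i\hat u)}{r_1r_2M_T^2\,y{\bf u}^2}.
\]
We use $\chi(r)=(2r-1)\,{\bf v}\cdot\boldsymbol\varepsilon
-i({\bf v}\times\boldsymbol\varepsilon)\cdot\boldsymbol\sigma$ and
$(\sigma_i\otimes\sigma_i)^2=2(1-\sigma_3\otimes\sigma_3)$, and find
\[
\sum_\varepsilon\|B\|^2\to16\,
\frac{M^2(a_1^2+a_2^2)+p_T^2(a_1+a_2)^2(r_1^2+r_2^2)}
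{r_1^2r_2^2M_T^4\,(p_T'^2+m_2^2)} .
\]
The remaining integral is symmetric in the two masses:
\[
I=\int\frac{d^2p_T'}{(p_T'^2+m_2^2)\,{\bf q}^2}=\frac\pi{R_T}\ln\frac{S_T+R_T}{S_T-R_T},
\]
with $S_T=p_T^2+m_1^2+m_2^2$ and $R_T^2=S_T^2-4m_1^2m_2^2$. Adding the two channels,
\begin{align}
\frac{d\sigma_\gamma}{dz\,d^2p_T}\Big|_{z\to1}={}&
\frac{4\alpha\alpha_s^3C_F^2|\Psi(0)|^2\,I}{\pi NMs\,r_1^2r_2^2M_T^4}\nonumber\\
&\times\big[M^2(e_1^2+e_2^2)+p_T^2(e_1+e_2)^2(r_1^2+r_2^2)\big],\\
\frac{d\sigma_g}{d\sigma_\gamma}\Big|_{z\to1}={}&\kappa^2
\Big[1+\frac{p_T^2}{M^2}\,\frac{(e_1+e_2)^2(r_1^2+r_2^2)}{e_1^2+e_2^2}\Big]^{-1}.
\label{ratio}
\end{align}
For $B_c+B_c^*$ the ratio is $\frac1{64}(1+1.15\,p_T^2/M^2)^{-1}$.

Equation (\ref{ratio}) separates the two causes of the asymmetry in the region singled
out in \cite{bkl}. The nonabelian coupling gives the constant factor $1/64$. The
charges give the second factor, which equals 1 at $p_T=0$. In our gauge the
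three-gluon diagram does not contribute to this limit. The suppression comes from the
colour factor $-1/2N$ of the inner legs.

\medskip
{\em A small mass ratio.}
Finally let $m_c\to0$ at fixed $s>4m_b^2$ and fixed $\theta$, and integrate over the
meson energy. We keep the leading power of $m_c$. If $\bar c$ has a momentum of order
$m_c$, the soft pair comes from a gluon $l$ radiated in $\gamma g\to b\bar b$. Then
$X\sim m_c^{-2}$, the phase space is of order $m_c^2$, and (\ref{norm}) gives
$\sigma\sim|\Psi(0)|^2m_c^{-3}$. Diagrams with an initial boson on the $c$ line are
smaller there by at least one power of $m_c$. For a hard $\bar c$ one has
$X\sim m_c^{-1/2}$, which gives only $m_c^{-2}$, up to collinear logarithms.

Go to the meson rest frame, with $U=(1,{\bf0})$. Let ${\bf n}$ and ${\bf b}$ be the
velocities of the initial gluon and of the $b$ quark. With the colour factors of
Section 2, the eikonal current \cite{cg} is
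\[
(1-\kappa)J_{\bf n}+\kappa J_{\bf b},\qquad
J_{\bf a}=\frac U{U\cdot l}-\frac a{a\cdot l},\qquad a=(1,{\bf a}).
\]
Use the velocity ${\bf w}={\bf p}_{\bar c}/(E_{\bar c}+m_c)$ of the virtual gluon as
the variable. Then
\[
l=\frac{2m_c(1,{\bf w})}{1-w^2},\qquad l^2=\frac{4m_c^2}{1-w^2},\qquad
\frac{d^3p_{\bar c}}{E_{\bar c}}=\frac{8m_c^2\,d^3w}{(1-w^2)^3}.
\]
Since $J_{\bf a}\cdot l=0$, the charm trace equals
$-8(J_{\bf a}\cdot p_c)(J_{\bf b}\cdot p_c)-2l^2J_{\bf a}\cdot J_{\bf b}$. Dividing by
$l^4$ and integrating, we obtain
\begin{align}
\frac{d\sigma}{d\cos\theta}={}&\frac{d\sigma_{b\bar b}}{d\cos\theta}\,
\frac{\alpha_s^2C_F^2|\Psi(0)|^2}{2\pi Nm_c^3}\nonumber\\
&\times\big[(1-\kappa)^2W({\bf n},{\bf n})+2\kappa(1-\kappa)W({\bf n},{\bf b})
+\kappa^2W({\bf b},{\bf b})\big],\label{soft}\\
W({\bf a},{\bf b})={}&\int_{w<1}d^3w\,
\frac{{\bf a}\cdot{\bf b}-(2-w^2)({\bf a}\cdot{\bf w})({\bf b}\cdot{\bf w})}
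{(1-{\bf a}\cdot{\bf w})(1-{\bf b}\cdot{\bf w})}.\nonumber
\end{align}

Slicing the ball along ${\bf n}$, with $\tau={\bf n}\cdot{\bf w}$, gives
\begin{align*}
W({\bf n},{\bf n})&=\pi\int_{-1}^1(1+\tau)^2\big(1-\tfrac12\tau^2\big)d\tau=\frac{32\pi}{15},\\
W({\bf n},-{\bf n})&=-\pi\int_{-1}^1(1-\tau^2)\big(1-\tfrac12\tau^2\big)d\tau=-\frac{6\pi}5 .
\end{align*}
For ${\bf b}={\bf n}$, eq.~(\ref{soft}) reproduces the known limit of the
$\bar b\to B_c+B_c^*$ fragmentation probability,
$64\alpha_s^2|R(0)|^2/(405\pi m_c^3)$ with $|R(0)|^2=4\pi|\Psi(0)|^2$ \cite{bcy}. At the
edge point ${\bf w}=-\beta{\bf n}$ the transverse current is proportional to $\eta$, in
agreement with the limit $r_1\to0$ of (\ref{amp}).

The Born cross-section is even in $\cos\theta$, and $|{\bf b}|=2\beta/(1+\beta^2)$ does
not depend on $\theta$. The asymmetry can therefore come only from the middle term of
(\ref{soft}), through
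\[
\rho=1-{\bf n}\cdot{\bf b}=\frac{1-\beta^2}{1+\beta^2}\;
\frac{1+\beta\cos\theta}{1-\beta\cos\theta}.
\]
Partial fractions and a Feynman parameter $x=1-\bar x$ give, up to terms independent of
$\rho$,
\[
W({\bf n},{\bf b})=-4\pi\int_0^1\!dx\int_0^1\!dw\,
\frac{w^2(\rho+1-w^2)}{1-w^2+w^2\big[2x\bar x\rho+\bar x^2(1-{\bf b}^2)\big]} .
\]
The $\rho$ derivative of the integrand has the sign of
$(1-w^2)(1-2x\bar xw^2)+w^2\bar x^2(1-{\bf b}^2)$, which is positive. So
$W({\bf n},{\bf b})$ strictly decreases with $\cos\theta$. In QCD $\kappa(1-\kappa)<0$.
{\em Hence, for $m_c/m_b\to0$, the gluon hemisphere is preferred at every energy and for
every pair of angles $\theta$, $\pi-\theta$.} Along the beams at high energy,
\begin{equation}
\frac{d\sigma(\theta=0)}{d\sigma(\theta=\pi)}\to1-\frac{25}8\,\kappa(1-\kappa)
=\frac{737}{512}.
\end{equation}

This asymmetry vanishes both for commuting charges and for $N\to\infty$. It resembles
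the colour drag of heavy hadrons in string models \cite{ns}. It does not contradict
(\ref{thr}), because it requires $Q\gg m_c$. Nor is it a prediction for the physical
$B_c$, where the omitted photon couplings to charm are important. It shows that the
sign of the nonabelian asymmetry depends on the mass ratio.

In summary, the nonabelian origin of the asymmetry proposed in \cite{bkl} holds exactly
at threshold and at the edge of the spectrum. At high energy and large $z$ the
nonabelian suppression of the gluon hemisphere equals $1/64$. All results are of
leading order in $\alpha_s$ and in the relative quark velocity, and they refer to the
direct subprocess. For the physical masses we have not found a closed form for the
integrated asymmetry at intermediate energies. That quantity, and its convolution with
the $ep$ fluxes, still requires numerical integration, for which the formulae above
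provide exact tests.

\end{document}
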